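\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\title{Equivariant degenerations of spherical modules and affine spherical varieties over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\wm}{\mathcal S}
\newcommand{\ms}{\mathrm M_{\wm}}
\newcommand{\cM}{\mathcal M_{\wm}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}{\mathsf}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
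\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{listabc}[theorem]{List}

\begin{document}

\begin{abstract}
Papadakis and Van Steirteghem proved that the complex Alexeev--Brion moduli scheme attached to the weight monoid of a spherical module is an affine space. We prove this over $\Z$, for the moduli of algebras with a good filtration. More generally, for every normal weight monoid and every subring $R$ of $\Q$, we give a necessary and sufficient condition for the moduli stack to be an affine space over $R$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G$ be a split connected reductive group over $\Z$ with Borel subgroup $B=TU$. Over an algebraically closed field $k$, a normal affine $G$-variety $X$ is \textbf{spherical} when $B$ has a dense orbit in it. Then $k[X]^U$ is the semigroup algebra of a finitely generated monoid $\wm$ of dominant weights, the \textbf{weight monoid} of $X$. This monoid is \textbf{normal}: it is the intersection of the lattice $\Xi:=\Z\wm$ with a cone. For $k=\C$, Alexeev and Brion \cite{AB} assembled the varieties with a given $\wm$ into an affine $T$-scheme $\ms$. It has finitely many orbits, one for each isomorphism class, and a fixed point $X_0$ in the closure of all of them. We write $\Sigma$ for the set of weights of the cotangent space at $X_0$. They are sums of simple roots and have multiplicity one \cite{ACFa}.

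In positive characteristic $\wm$ does not determine the $G$-module $k[X]$, so the action must be allowed to vary along with the multiplication. Let $\nabla(\lambda)$ be the dual Weyl module over $\Z$ of highest weight $\lambda$. A \textbf{good filtration} of a $G$-module over a ring $R$ is an exhaustive chain $0=A^0\subseteq A^1\subseteq\cdots$ of submodules with quotients of the form $R\otimes\nabla(\lambda)$. A \textbf{family of type $\wm$} over $R$ is a commutative $G_R$-algebra $A$ admitting a good filtration, together with a $T$-equivariant algebra isomorphism $R[\wm]\to A^U$. These families form an algebraic stack $\cM$ of finite type over $\Z$ whose complex fiber is $\ms$; see Proposition~\ref{prop:Y}.

\subsection{Main results}
Papadakis and Van Steirteghem \cite{PVS1,PVS2} showed that $\ms$ is an affine space for the weight monoid of a spherical module. Avdeev and Cupit-Foutou extended this to factorial affine spherical varieties, and characterized combinatorially the normal monoids for which $\ms$ is an affine space \cite{ACFb}. All of this is in characteristic zero. We determine exactly where over $\Spec\Z$ these results remain true.

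Two phenomena appear. There is a finite set of \emph{exceptional primes}, given in List~\ref{list}. Moreover, certain \emph{special roots}, also defined below, cause a coordinate line to be replaced by
\[\cQ:=[\A^2/\mathbb G_a],\]
the stack of polynomials $z^2+az+b$ up to translation of $z$. The discriminant identifies $\cQ$ with $\A^1$ over $\Z[\frac12]$, while in characteristic $2$ its points have nontrivial stabilizers.

\begin{theorem}\label{thm:main}
Let $\wm$ be a normal monoid of dominant weights, let $d=|\Sigma|$, and let $s$ be the number of special roots. For a subring $R$ of $\Q$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\cM\otimes R$ is smooth over $R$;
\item $\ms$ is an affine space and every exceptional prime is invertible in $R$;
\item $\cM\otimes R\simeq\A^{d-s}_R\times\cQ_R^{\,s}$.
\end{enumerate}
In particular, $\cM\otimes R$ is an affine space if and only if \textup{(b)} holds and either $2\in R^\times$ or $s=0$. It then has coordinates whose $T$-weights are the elements of $\Sigma$.
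\end{theorem}

\begin{cor}\label{cor:main}
If $\wm$ is the weight monoid of a complex factorial affine spherical variety, then $\cM\simeq\A^{d-s}_\Z\times\cQ^s$. If $\wm$ is the weight monoid of a spherical module $W$, then $\cM$ is $T$-equivariantly isomorphic to the affine space over $\Z$ whose coordinate weights are the basis of the root monoid of $W$.
\end{cor}

The complex fiber of the second assertion is the main theorem of \cite{PVS2}. In the Appendix we show that, for the weight monoid of a spherical module, good filtrations are automatic in odd characteristic. There the corollary accounts for \emph{all} affine spherical varieties with that monoid.

We now give the missing definitions. Coroots are regarded as functions on $\Xi$ whenever they are compared. Let $\Pi$ be the set of simple roots and $\Pi_0$ the set of those orthogonal to $\wm$. Let $\cF\subset\Hom(\Xi,\Z)$ be the set of primitive inner normals to the facets of $\wm$. For $0\ne\beta\in\Xi\cap\N\Pi$ put
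\[\cF(\beta):=\{\rho\in\cF:\rho(\beta)>0\},\qquad
\wm_\rho:=\{\mu\in\wm:\rho(\mu)<\rho(\beta)\}.\]
The set $\cF(\beta)$ is nonempty, because some simple coroot is positive on $\beta$. The union of the \textbf{slabs} $\wm_\rho$, $\rho\in\cF(\beta)$, is $\wm\setminus(\wm+\beta)$.

Suppose that $\beta$ is a root. On the elements of $\wm\setminus(\wm+\beta)$ not orthogonal to $\beta$, consider the equivalence relation generated by lying in a common slab. Its classes $[\mu]$ are the \textbf{clusters} of $\beta$. For a simple root $\alpha\in\Xi$ put
\[N_\alpha:=\bigl(\Xi\oplus\Z^{\{\text{clusters of }\alpha\}}\bigr)\big/
\bigl\<\mu-\<\alpha^\vee,\mu\>[\mu]:\mu\in\wm\setminus(\wm+\alpha)\bigr\>,\]
where the second term of a relation is zero if $\mu\perp\alpha$. A slab contains all summands of its elements, so clusters and $N_\alpha$ can be computed from any finite generating set of $\wm$.

A positive root is \textbf{odd} if it is simple, or if it is the dominant short root of its support, the support has type $\ty B_n$ or $\ty G_2$, and all simple roots of the support other than $\alpha_1$ lie in $\Pi_0$. An odd root $\beta$ is \textbf{special} if $\beta\in\Xi$ and $\cF(\beta)=\{\frac12\beta^\vee\}$.

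\begin{listabc}\label{list}
Let $p$ be a prime and let $q$ denote a power $p^i$ with $i\ge0$. An element $0\neq\beta\in\Xi\cap\N\Pi$ is \textbf{$p$-exceptional} in the following cases.
\begin{itemize}
\item[(E1)] $\beta$ is a simple root and $N_\beta$ has $p$-torsion.
\item[(E2)] $\beta=q\alpha$ with $\alpha\in\Pi$ and $q>1$, and the elements of $\cF(\beta)$ take the value $1$ on $\beta$ and are all congruent modulo $p$.
\item[(E3)] $p=3$, $\beta=2\alpha_1+\alpha_2$ has support of type $\ty A_2$, $\alpha_2\in\Pi_0$, and $\cF(\beta)=\{\frac13\alpha_1^\vee\}$.
\item[(E4)] $p=2$ and $\beta=\gamma+q\delta$, where $\gamma$ is odd and $\delta\in\Pi$ is equal to $\gamma$ or orthogonal to $\supp\gamma$; moreover $\cF(\beta)=\{\rho\}$ with $\rho(\beta)=1$ and $\gamma^\vee\in\N\rho$.
\item[(E5)] $p=2$ and $\beta$ is a nonsimple odd root with at least two clusters.
\end{itemize}
The prime $p$ is \textbf{exceptional} if some $\beta$ is $p$-exceptional.
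\end{listabc}

There are finitely many such primes, since $q\alpha$ is primitive in $\Xi$ in case (E2). Every prime is exceptional for some monoid.

\begin{example}
Let $G=\mathrm{SL}(2)$ and $\wm=\N\, p\alpha$. Then $p\alpha$ satisfies (E2). In characteristic $p$, let $G$ act on $\mathbb P^1\times\mathbb P^1$ with a Frobenius twist on the second factor. The complement of the graph of Frobenius is a smooth family of type $\wm$, as one sees by filtering functions by pole order. For odd $p$ it has no complex counterpart, because $\ms$ is a point.
\end{example}

Theorem~\ref{thm:main} rests on a computation valid for every normal monoid. Let $T^0_\beta(k)$ and $T^1_\beta(k)$ be the spaces of infinitesimal automorphisms and of first order deformations of $X_0$ of weight $\beta$ over $k$; see Section~\ref{sec:stack}. Put $e_\beta(k):=\dim T^1_\beta(k)-\dim T^0_\beta(k)$.

\begin{theorem}\label{thm:tan}
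Let $\wm$ be normal and let $k$ be algebraically closed of characteristic $p>0$.
\begin{enumerate}[(a)]
\item $T^0_\beta(k)$ is a line if $p=2$ and $\beta$ is special, and is zero otherwise.
\item $e_\beta(k)\ge e_\beta(\C)$, and the inequality is strict if and only if $\beta$ is $p$-exceptional.
\end{enumerate}
\end{theorem}

Over $\C$ the tangent space was found by Jansou \cite{Jan} for monoids with one generator, by Bravi and Van Steirteghem \cite{BVS} for free monoids, and by Avdeev and Cupit-Foutou \cite{ACFa} for normal ones. We use the complex results as input. Our criterion in Section~\ref{sec:crit} plays the part of the extension criterion in \cite[Section 2]{PVS2}, and its slabs resemble those in Altmann's description of toric deformations \cite{Alt}. Counting the ways of writing $\beta$ as a root plus a simple root goes back to \cite{Jan}. We do not give equations for $\cM$ when it is singular.

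\subsection{Plan of the proof}
Section~\ref{sec:stack} presents $\cM$ as a quotient of a graded affine scheme. Section~\ref{sec:crit} translates first order deformations into cocycles, which are computed in Section~\ref{sec:cases}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in Section~\ref{sec:proof}.

\subsection{Notations}
We write $B^-=TU^-$ for the opposite Borel subgroup, and $\mu\le\lambda$ if $\lambda-\mu\in\N\Pi$. The $X_\gamma$ belong to a Chevalley basis, and $U_\gamma=\{x_\gamma(t)\}$ is the root subgroup. The simple roots of a connected support are numbered as in Bourbaki. The symbol $q$ always denotes a power of the characteristic, with $q=1$ in characteristic zero. Our reference for representation theory is \cite{J}.

\section{The moduli stack}\label{sec:stack}

Put $A_0:=\bigoplus_{\lambda\in\wm}\nabla(\lambda)\subseteq\Z[G]^{U^-}$. Evaluation at the identity is a point $x_0$ of $X_0=\Spec A_0$ fixed by $U^-$. Let $f_\lambda\in\nabla(\lambda)$ be the highest weight vector with $x_0(f_\lambda)=1$. We also write $f_\lambda$ for the given basis of $A^U$ in a family $A$.

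We use some standard facts \cite[II.4, II.14.20 and Appendix B]{J}. The products $\nabla(\lambda)\otimes\nabla(\mu)\to\nabla(\lambda+\mu)$ are surjective, and $\Z[G]$ has a good filtration with finite multiplicities. Taking $U$-invariants is exact on modules with a good filtration, and $\mathrm{Ext}^1_G(\nabla(\lambda),\nabla(\mu))=0$ unless $\mu<\lambda$. By universal coefficients, the last two facts hold over any ring.

For a $G$-module $A$, let $A_{\le\lambda}$ be the largest submodule with weights $\le\lambda$, and put $A_{<\lambda}=\sum_{\mu<\lambda}A_{\le\mu}$. If $A$ has a good filtration, rearranging it shows that $A_{\le\lambda}$ collects precisely the factors $\nabla(\mu)$ with $\mu\le\lambda$. For a family over $R$, the $f_\lambda$ therefore identify $\bigoplus_\lambda A_{\le\lambda}/A_{<\lambda}$ with the $G$-algebra $R\otimes A_0$.

For each $\rho\in\cF$ choose $\lambda_\rho\in\wm$ with $\rho(\lambda_\rho)=1$. Fix a finite generating set $E$ of $\wm$ which contains the $\lambda_\rho$ and is closed downwards in $(\wm,\le)$, and put $V=\bigoplus_{\lambda\in E}\nabla(\lambda)$. A \textbf{framing} of a family is a choice of $T$-equivariant linear sections $R\otimes\nabla(\lambda)\to A_{\le\lambda}$ for $\lambda\in E$. Framings exist. They are permuted simply transitively by the group $H$ of $T$-equivariant automorphisms $h$ of $V$ such that $h-1$ strictly lowers the degree $\lambda$. This is a split unipotent group, and its matrix entries are coordinates on it. An entry leading from degree $\lambda$ to degree $\mu$ is given the weight $\lambda-\mu$.

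\begin{prop}\label{prop:Y}
Framed families are represented by a scheme $Y=\Spec\cO$, where $\cO$ is a finitely generated ring graded by $\Xi\cap\N\Pi$ with $\cO_0=\Z$. The action of $H$ respects the gradings, $\cM=[Y/H]$, and $Y_\C\simeq H_\C\times\ms$.
\end{prop}

\begin{proof}
Write the $\wm$-graded algebra $\mathrm{Sym}\,V$ as $I_0\oplus P$, where $I_0$ is the kernel of the map onto $A_0$ and $P$ is a graded $T$-stable complement. A framed family over $R$ is a quotient $(R\otimes\mathrm{Sym}\,V)/I$. It amounts to the following data:
\begin{itemize}
\item[-] a $G$-module structure on $R\otimes V$, extending the $T$-action and differing from the given structure by terms which strictly lower the degree;
\item[-] a $T$-equivariant linear map $\varphi\colon I_0\to R\otimes P$ which strictly lowers the degree, such that the $R$-span $I$ of the $g-\varphi(g)$ is a $G$-stable ideal.
\end{itemize}
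The matrix coefficients of the first datum lie in the finite free modules $R\otimes\Z[G]_{\le\lambda}$, $\lambda\in E$. For $g$ in a homogeneous basis of $I_0$, the element $\varphi(g)$ lies in a fixed finite free summand of $R\otimes P$. All the conditions are homogeneous polynomial equations in the resulting coordinates. These coordinates have nonzero weights and vanish at $A_0$. This defines $\cO$; let $\fm$ be its augmentation ideal.

If $g_1,\dots,g_r$ are homogeneous generators of the ideal $I_0$, then the $g_i-\varphi(g_i)$ generate $I$, by induction on the degree. So finitely many coordinates separate the $R$-points of $Y$ for every $R$. Taking for $R$ a square zero extension of $\Z$, we see that they generate $\fm/\fm^2$. By the grading they generate $\cO$. Finally, $H$-torsors over affine schemes are trivial, and a family over a $\C$-algebra has a unique $G$-equivariant framing.
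\end{proof}

Let $k$ be algebraically closed. A \textbf{deformation of weight $\beta$} is a $\Xi$-graded $G$-algebra $A$, flat over $k[\eps]/(\eps^2)$ with $\eps$ invariant of degree $\beta$, together with an identification $A/\eps A=k\otimes A_0$. Their isomorphism classes form the vector space $T^1_\beta(k)$. The space $T^0_\beta(k)$ consists of the $G$-equivariant derivations of $k\otimes A_0$ of degree $-\beta$.

A deformation with a homogeneous framing is the same as a tangent vector to $Y_k$ of weight $\beta$ at the origin. This gives an exact sequence
\begin{equation}\label{eq:tan}
0\to T^0_\beta(k)\to(\Lie H)_\beta\otimes k\to\Hom\bigl((\fm/\fm^2)_\beta,k\bigr)\to T^1_\beta(k)\to0 .
\end{equation}
Consequently \emph{$e_\beta(k)\ge e_\beta(\C)$, with equality if and only if $(\fm/\fm^2)_\beta$ has no $p$-torsion}.

\section{Criterion for first order deformations}\label{sec:crit}

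In this section and the next we work over an algebraically closed field $k$ of characteristic $p\ge0$, and we fix $0\ne\beta\in\Xi\cap\N\Pi$.

\subsection{Tangent vectors at $x_0$}
For a face $F$ of $\wm$, let $\Pi_F$ be the set of simple roots orthogonal to $F$. Let $L_FU_F\supseteq B$ be the corresponding parabolic subgroup, and let $\nabla_F(\mu)$ denote the dual Weyl modules of its Levi subgroup $L_F$. In $G/B^-$, the locus where no $f_\mu$ with $\mu\in F$ vanishes is $U_F\times L_F/(L_F\cap B^-)$. Hence
\begin{equation}\label{eq:loc}
A_0[f_\mu^{-1}:\mu\in F]\simeq k[U_F]\otimes\bigoplus_{\mu\in\wm+\Z F}\nabla_F(\mu).
\end{equation}
Taking $F=\wm$ shows that $X_0$ is smooth at $x_0$, with tangent space
\[\Theta=\Hom(\Xi,k)\oplus\bigoplus_{\gamma}kX_\gamma x_0,\]
where $\gamma$ runs through the positive roots outside $\N\Pi_0$. We view tangent vectors as linear forms on $A_0$. The form $\phi\in\Hom(\Xi,k)$ restricts to $\phi(\mu)x_0$ on $\nabla(\mu)$. The form $X_\gamma x_0$ vanishes on $\nabla(\mu)$ if and only if $\mu\perp\gamma$, since ample line bundles on flag varieties are very ample.

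Twisting the action of $B^-$ in degree $\mu$ by the character $-\mu$ gives an action fixing $x_0$. Thus $\Theta$ is a $B^-$-module, in which $\Hom(\Xi,k)$ is trivial and $X_\gamma x_0$ has weight $\gamma$. The orbit map $\Lie G\to\Theta$ is equivariant and sends $[X_\alpha,X_{-\alpha}]$ to $\pm\alpha^\vee$.

If $F$ is the facet defined by $\rho$, we use $\rho$ as the index, so that $\Pi_\rho=\{\alpha:\alpha^\vee\in\N\rho\}$. Let $C_\rho\subseteq\nabla_\rho(\lambda_\rho)^*$ be the cone with coordinate ring $\bigoplus_{n\ge0}\nabla_\rho(n\lambda_\rho)$. By \eqref{eq:loc}, a neighborhood of $x_0$ is the product of $U_\rho$, a torus and $C_\rho$. The tangent space $\Theta_\rho$ to the factor $C_\rho$ consists of the vectors which vanish in all degrees $\mu\in F$. It is spanned by $\rho$ and the $X_\gamma x_0$ with $\gamma\in\N\Pi_\rho$. In particular
\begin{equation}\label{eq:int}
\Theta_\rho\cap\Theta_{\rho'}\subseteq\Hom(\Xi,k)\qquad\text{for }\rho\ne\rho'.
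\end{equation}
For $\rho\in\cF(\beta)$, let $K_\rho\subseteq\Theta$ be the submodule of vectors vanishing in all degrees of the slab $\wm_\rho$. Then $K_\rho=\Theta_\rho$ if $\rho(\beta)=1$, and $K_\rho=0$ otherwise.

\subsection{Liftings}
Let $A$ be a deformation of weight $\beta$. The tangent space to $\Spec A$ at $x_0$ is an extension of the $B^-$-module $k_\beta$ by $\Theta$. A \textbf{lifting} is a vector $w$ in it of weight $\beta$ with $w(\eps)=1$. If $\mu$ lies in a slab, then $A_\mu=\nabla(\mu)$. We say that $w$ is \textbf{adapted} to $\rho\in\cF(\beta)$ if it vanishes on $A_\mu$ for all $\mu\in\wm_\rho$.

We call $\beta$ a \textbf{quadric weight} if $\cF(\beta)=\{\rho\}$, $\rho(\beta)=2$, $\beta\in\N\Pi_\rho$, and $C_\rho$ is a hypersurface in $\nabla_\rho(\lambda_\rho)^*$. This condition does not depend on $k$. Over $\C$ the cone $C_\rho$ is cut out by quadrics, so it is then the cone over a smooth quadric. The semisimple linear groups transitive on a quadric are $\mathrm{SO}(n)$, $\mathrm{Spin}(7)\subset\mathrm{SO}(8)$ and $\ty G_2\subset\mathrm{SO}(7)$. Since $\beta$ and $2\lambda_\rho$ agree on the coroots of $\Pi_\rho$, a quadric weight appears in rows (Q1)--(Q6) of Table~\ref{table}. In particular it is not a root.

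\begin{lemma}\label{lem:adapt}
If $\beta$ is not a quadric weight, then $A$ has a lifting adapted to any given $\rho\in\cF(\beta)$. If $\beta$ is a quadric weight, then the unique lifting restricts in degree $\lambda_\rho$ to a vector $\bar w$ on the highest weight line of $\nabla_\rho(\lambda_\rho)^*$. This line is not contained in $\Theta_\rho$, and the lifting is adapted if $\bar w=0$.
\end{lemma}

\begin{proof}
The degrees on the facet span the same subalgebra in $A$ as in $A_0$. By the product decomposition, we can correct any lifting by an element of $\Theta_\beta$ to obtain a lifting $w$ vanishing on this subalgebra. Then $uw-w\in\Theta_\rho$ for $u\in U^-$. If $m:=\rho(\beta)$ equals $1$, we are done.

Let $m\ge2$. The algebras $A$ and $A_0$ agree in the degrees of the slab, and $k[C_\rho]$ is generated in degree one. By \eqref{eq:loc}, the restriction of $w$ to the slab is therefore determined by a vector $\bar w\in\nabla_\rho(\lambda_\rho)^*$. If $\bar w\in\Theta_\rho$, subtracting it gives an adapted lifting.

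Suppose $\bar w\notin\Theta_\rho$. Then $\beta\in\N\Pi_\rho$. The untwisted weight $\beta-\lambda_\rho$ of $\bar w$ agrees with $(m-1)\lambda_\rho\neq0$ on the coroots of $\Pi_\rho$. Comparing lengths gives $m=2$, and shows that $\bar w$ is a highest weight vector of the Weyl module $\nabla_\rho(\lambda_\rho)^*$. It generates this module under $U^-\cap L_\rho$. Hence the module equals $\Theta_\rho\oplus k\bar w$, the cone $C_\rho$ is a hypersurface, and the $uw-w$ span $\Theta_\rho$.

The weight $\beta$ does not occur in $\Theta_\rho$, so $\beta$ is not a root and $w$ is the only lifting. A second $\rho'\in\cF(\beta)$ would give $\Theta_\rho\subseteq\Theta_{\rho'}$, contrary to \eqref{eq:int}. Thus $\beta$ is a quadric weight. The remaining assertions follow from the same weight computation.
\end{proof}

\subsection{Cocycles}
For a $B^-$-module $K$, let $Z(K)$ be the space of morphisms $c\colon U^-\to K$ with
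\[c(uu')=c(u)+u\,c(u'),\qquad t\,c(u)=\beta(t)\,c(tut^{-1})\quad(t\in T).\]
For $\xi\in K_\beta$ put $\partial\xi(u)=u\xi-\xi$. Let $D_\beta$ be the space of tuples $(c,(\xi_\rho)_{\rho\in\cF(\beta)})$, with $c\in Z(\Theta)$ and $\xi_\rho\in(\Theta/K_\rho)_\beta$, such that
\begin{itemize}
\item[(D1)] $c+\partial\xi_\rho$ takes values in $K_\rho$;
\item[(D2)] $\xi_\rho$ and $\xi_{\rho'}$ agree on $\nabla(\mu)$ whenever $\mu\in\wm_\rho\cap\wm_{\rho'}$.
\end{itemize}

\begin{prop}\label{prop:crit}
If $\beta$ is a quadric weight, then $T^0_\beta=0$ and $A\mapsto\bar w$ embeds $T^1_\beta$ in a line. Otherwise there is an exact sequence
\[0\to T^0_\beta\to\Theta_\beta\to D_\beta\to T^1_\beta\to0,\]
whose middle map is $\xi\mapsto(\partial\xi,(-\xi))$. In particular $e_\beta=\dim D_\beta-\dim\Theta_\beta$ in that case.
\end{prop}

\begin{proof}
Consider pairs $(A,w)$ of a deformation and a lifting, where $A$ has an adapted lifting $w_\rho$ for each $\rho\in\cF(\beta)$. Such a pair defines an element of $D_\beta$ by $c(u)=uw-w$ and $\xi_\rho=w_\rho-w$. We construct the inverse of this linear assignment.

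Let $A_0$ act on the group algebra $k[\Xi]=\bigoplus ke^\mu$ by sending $f\in\nabla(\mu)$ to $x_0(f)e^\mu$, and form the square zero extension $\widehat\cE=A_0\oplus\eps k[\Xi]$. Let $T$ act on it by the untwisted action, fixing $\eps$. Let $U^-$ act trivially on $\eps k[\Xi]$, and on $f\in\nabla(\mu)$ by
\[u^{-1}\cdot f=u^{-1}f+\<c(u),f\>\,\eps e^{\mu-\beta}.\]
Since $c$ is a cocycle with values in derivations, $B^-$ acts by algebra automorphisms. Define
\[\cE_\mu=\begin{cases}
\widehat\cE_\mu&\text{if }\mu-\beta\in\wm,\\
\{f-\xi_\rho(f)\eps e^{\mu-\beta}:f\in\nabla(\mu)\}&\text{if }\mu\in\wm_\rho,\\
0&\text{otherwise.}\end{cases}\]
This is well defined by (D2) and $B^-$-stable by (D1). The sum $\cE$ is a subalgebra, because $\xi_\rho$ is a derivation and a slab contains the summands of its elements. It is an extension of $A_0$ by $\eps k[\wm]$.

By the tensor identity and Kempf's vanishing theorem, $\ind_{B^-}^G\cE$ is an extension of $A_0$ by $\eps A_0$, hence a deformation. Evaluating at the identity and taking the coefficient of $\eps$ gives a lifting, whose datum is the one we started from. Conversely, for a pair $(A,w)$ the map $f\mapsto(f\bmod\eps)+w(f)\eps e^{\mu-\beta}$ is a $B^-$-algebra homomorphism $A\to\cE$. The induced map $A\to\ind_{B^-}^G\cE$ is a morphism of extensions, hence an isomorphism.

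Liftings form a torsor under $\Theta_\beta$. An equivariant derivation $\theta$ moves them by $x_0\circ\theta$, which determines $\theta$ by Frobenius reciprocity. With Lemma~\ref{lem:adapt}, this gives the exact sequence. For a quadric weight $\Theta_\beta=0$ and $K_\rho=0$. So $T^0_\beta=0$ and $D_\beta=0$, and a deformation with $\bar w=0$ is trivial.
\end{proof}

\section{Proof of Theorem~\ref{thm:tan}}\label{sec:cases}

\begin{table}[ht]
\caption{Nonsimple spherical roots}\label{table}
\begin{tabular}{llll}
&support&$\beta$&$\supp\beta\setminus\Pi_0$\\ \hline
(Q1)&$\ty A_1$&$2\alpha_1$&$\alpha_1$\\
(Q2)&$\ty A_1\times\ty A_1$&$\alpha_1+\alpha_1'$&$\alpha_1,\alpha_1'$\\
(Q3)&$\ty B_n$, $n\ge2$&$2(\alpha_1+\dots+\alpha_n)$&$\alpha_1$\\
(Q4)&$\ty B_3$&$\alpha_1+2\alpha_2+3\alpha_3$&$\alpha_3$\\
(Q5)&$\ty D_n$, $n\ge3$&$2(\alpha_1+\dots+\alpha_{n-2})+\alpha_{n-1}+\alpha_n$&$\alpha_1$\\
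(Q6)&$\ty G_2$&$4\alpha_1+2\alpha_2$&$\alpha_1$\\
(R1)&$\ty A_n$, $n\ge2$&$\alpha_1+\dots+\alpha_n$&$\alpha_1,\alpha_n$\\
(R2)&$\ty B_n$, $n\ge2$&$\alpha_1+\dots+\alpha_n$&$\alpha_1,\alpha_n$\\
(R3)&$\ty C_n$, $n\ge3$&$\alpha_1+2(\alpha_2+\dots+\alpha_{n-1})+\alpha_n$&$\alpha_2$, possibly $\alpha_1$\\
(R4)&$\ty F_4$&$\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$&$\alpha_4$\\
(R5)&$\ty G_2$&$\alpha_1+\alpha_2$&$\alpha_1,\alpha_2$
\end{tabular}
\end{table}

Call $\beta\in\Xi$ \textbf{classical} if it appears in Table~\ref{table} and every element of $\cF(\beta)$ is proportional to a simple coroot. In row (Q1) we also require $\alpha_1^\vee$ to be even on $\Xi$, and in row (Q2) we require the two coroots to agree on $\Xi$. We need this part of the complex theory.

\begin{prop}[{\cite[Section 3]{ACFa}}; see also {\cite[Corollary 2.17]{BVS}}]\label{prop:ACF}
Every classical $\beta$ belongs to $\Sigma$, so that $e_\beta(\C)=1$.
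\end{prop}

By \eqref{eq:tan}, the equality $e_\beta(k)=e_\beta(\C)$ follows as soon as $e_\beta(k)\le0$, or $e_\beta(k)\le1$ with $\beta$ classical. Quadric weights are classical, and they are neither special nor exceptional. So Proposition~\ref{prop:crit} proves the theorem for them, and we exclude them from now on.

\subsection{Infinitesimal automorphisms}

\begin{lemma}\label{lem:inv}
Let $\gamma$ be a positive root orthogonal to $\Pi_0\cap\supp\gamma$. If $\gamma$ is simple, assume $\gamma^\vee\in2\cF$. Then $U^-$ fixes $X_\gamma x_0$ if and only if $p=2$ and $\gamma$ is odd.
\end{lemma}

\begin{proof}
It suffices to test the simple root subgroups. For simple $\gamma$ we have $x_{-\gamma}(t)X_\gamma x_0=X_\gamma x_0\pm t\gamma^\vee$, which settles this case.

Let $\gamma$ be nonsimple with $X_\gamma x_0$ fixed, and choose $\alpha\in\Pi$ with $\<\alpha^\vee,\gamma\>>0$. Then $\alpha\notin\Pi_0$. If $\gamma+\alpha$ is not a root, then $[X_{-\alpha},X_\gamma]=\pm X_{\gamma-\alpha}$, so $\gamma-\alpha\in\N\Pi_0$. Thus $\gamma$ is dominant on its support and orthogonal to $\gamma-\alpha$. It follows that $\alpha$ is longer than $\gamma$, so $\gamma$ is odd of type $\ty B_n$. Now $[X_{-\alpha_n},X_\gamma]=\pm2X_{\gamma-\alpha_n}$ forces $p=2$.

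If $\gamma+\alpha$ is a root, then $\gamma=2\alpha_1+\alpha_2$ in $\ty G_2$. The divided powers of $X_{-\alpha_1}$ send $X_\gamma$ to $\pm2X_{\alpha_1+\alpha_2}$ and $\pm3X_{\alpha_2}$. So $p=2$ and $\alpha_2\in\Pi_0$.

Conversely, for a nonsimple odd root the only weight of $\Theta$ of the form $\gamma-j\alpha$, with $\alpha\in\Pi$ and $j>0$, is the one reached above with coefficient $\pm2$.
\end{proof}

By Proposition~\ref{prop:crit}, $T^0_\beta\neq0$ if and only if $\beta$ is a root and $X_\beta x_0$ is fixed by $U^-$ and lies in every $K_\rho$. By \eqref{eq:int}, the last condition means $\cF(\beta)=\{\rho\}$ with $\rho(\beta)=1$ and $\beta\in\N\Pi_\rho$. Equivalently, $\cF(\beta)=\{\frac12\beta^\vee\}$. The lemma now proves part (a) of the theorem.

\subsection{Simple roots}
Let $\beta=\alpha\in\Pi$. A cocycle is given by $x_{-\alpha}(t)\mapsto t\phi$ with $\phi\in\Hom(\Xi,k)$ arbitrary, and $\partial(X_\alpha x_0)$ corresponds to $\pm\alpha^\vee$. A tuple $(\xi_\rho)$ satisfying (D2) is a $k$-valued function $a$ on the clusters. Up to the sign of $a$, condition (D1) reads $\phi(\mu)=\<\alpha^\vee,\mu\>\,a([\mu])$ for all $\mu$ in the slabs. Hence $D_\alpha=\Hom(N_\alpha,k)$, and $e_\alpha(k)>e_\alpha(\C)$ exactly in case (E1).

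\subsection{Cocycles with values in one cone}\label{ss:cone}
From here on $\beta$ is not a simple root. We compute $Z(K_\rho)$ for $\rho$ with $\rho(\beta)=1$. Put $J=\supp\beta$ and $z=\dim Z(K_\rho)$. For $\alpha\in\Pi_\rho$ we have
\begin{equation}\label{eq:dom}
\alpha^\vee=\<\alpha^\vee,\beta\>\rho,\qquad\text{so }\<\alpha^\vee,\beta\>\ge0\text{, with equality if and only if }\alpha\in\Pi_0.
\end{equation}
A \textbf{decomposition} is an expression $\beta=\gamma+q\delta$ with $\gamma$ a weight of $K_\rho$ and $\delta\in\Pi$. The abelianization of $U^-$ is the product of the simple root subgroups. So $Z(k_\gamma)$ is a line if $\beta-\gamma=q\delta$ for some $q$ and $\delta$, and is zero otherwise. The functor $Z$ is left exact and the weights of $K_\rho$ have multiplicity one. Therefore \emph{$z$ is at most the number of decompositions}. In Cases 2--5 we assume that one exists.

\smallskip
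\emph{Case 1: $\beta=j\alpha$ with $\alpha\in\Pi$ and $j\ge2$.}
If $\alpha\notin\Pi_\rho$, only $\gamma=0$ is possible. Then $z=1$ if $j$ is a power of $p$, and $z=0$ otherwise. If $\alpha\in\Pi_\rho$, then $\alpha^\vee=2j\rho$ and $c(x_{-\alpha}(t))=at^{j-1}X_\alpha x_0+bt^j\rho$. The cocycle conditions are
\[a\bigl((t+t')^{j-1}-t^{j-1}-t'^{\,j-1}\bigr)=0,\qquad b\bigl((t+t')^j-t^j-t'^{\,j}\bigr)=\pm2ja\,tt'^{\,j-1}.\]
For $j=2$ we get $z=1$ if $p\ne2$ and $z=2$ if $p=2$. For $j>2$, both sides of the second equation vanish by symmetry. Then $b$ can be nonzero exactly when $j=q$, and $a$ exactly when $p=2$ and $j=q+1$.

\smallskip
\emph{Case 2: $J$ is disconnected.}
Then $\gamma$ is a root and $\delta$ is orthogonal to $\supp\gamma$. Suppose first that $\beta=\alpha+\delta$ with $\alpha,\delta\in\Pi_\rho$, so that $\alpha^\vee=\delta^\vee=2\rho$. Write $c(x_{-\alpha}(t))=atX_\delta x_0$ and $c(x_{-\delta}(t))=btX_\alpha x_0$. The only condition comes from the commutation of the two subgroups, and it reads $2a=\pm2b$. So $z=1$ if $p\ne2$ and $z=2$ if $p=2$.

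In all other situations $c$ vanishes on $U_{-\alpha}$ for $\alpha\in\Pi\setminus\{\delta\}$, for weight reasons, and $c(x_{-\delta}(t))=at^qX_\gamma x_0$. By commutation this defines a cocycle if and only if $U^-$ fixes $aX_\gamma x_0$. Lemma~\ref{lem:inv} gives $z=1$ if $p=2$ and $\gamma$ is odd, and $z=0$ otherwise.

\smallskip
In the remaining cases $J$ is connected and $|J|\ge2$.

\smallskip
\emph{Case 3: $\beta\notin\N\Pi_\rho$.}
The decomposition is unique and has $\delta\notin\Pi_\rho$, so $z\le1$. For $\alpha\in\supp\gamma$,
\[\<\alpha^\vee,\gamma\>=\<\alpha^\vee,\beta\>+q\,|\<\alpha^\vee,\delta\>|.\]
Both terms are nonnegative, and each is positive for some $\alpha$. So $\gamma$ is a dominant root of its support which is not a fundamental weight. It must be the highest root $\omega_1+\omega_n$ of $\ty A_n$ or $2\omega_1$ of $\ty C_n$.

Thus $q=1$, and each of the two terms equals $1$ at one node and vanishes elsewhere. In type $\ty A_n$ the two nodes are the two ends, and in type $\ty C_n$ both are the first node. Attaching $\delta$ shows that $\beta$ is in row (R1), (R2), (R3) or (R5), with
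\begin{equation}\label{eq:case3}
J\setminus\Pi_0=\{\alpha,\delta\},\qquad\alpha^\vee=\rho .
\end{equation}
Every $c\in Z(K_\rho)$ vanishes on $U_{-\alpha}$, for weight reasons.

\smallskip
\emph{Case 4: $\beta\in\N\Pi_\rho$ is a root.}
By \eqref{eq:dom}, $\beta$ is dominant on $J$, and in a decomposition $\gamma$ is not orthogonal to $\beta$. For the highest root this forces $q=1$ and $\delta\not\perp\beta$. That gives two decompositions in type $\ty A$ and one otherwise. For the dominant short root, $q=1$ and $\delta$ is
\[\alpha_n\ (\ty B_n),\qquad\alpha_1\ (\ty G_2),\qquad\alpha_1\text{ or }\alpha_2\ (\ty C_n,\ n\ge3),\qquad\alpha_3\text{ or }\alpha_4\ (\ty F_4).\]
So $z\le2$ in rows (R1), (R3) and (R4), and $z\le1$ otherwise.

\smallskip
\emph{Case 5: $\beta\in\N\Pi_\rho$ is not a root.}
Let $\gamma'$ be the larger of $\gamma$ and its reflection $s_\delta\gamma$. Root strings are unbroken, so $\beta=\gamma'+j\delta$ with $j\ge1$. By \eqref{eq:dom}, $\gamma'$ is a dominant root of $J$ with $\<\alpha^\vee,\gamma'\>\ge j\,|\<\alpha^\vee,\delta\>|$ for $\alpha\in J\setminus\{\delta\}$.

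In type $\ty A$ this leaves $\ty A_2$, and $\ty A_3=\ty D_3$ with $\delta$ the middle node. In the other types $\delta$ is an end node, adjacent to the unique simple root not orthogonal to $\gamma'$. The list of dominant roots gives $j=1$, and shows that either $\beta=2\omega_\delta$ is in one of the rows (Q3)--(Q6), or $\beta=3\omega_1=2\alpha_1+\alpha_2$ in $\ty A_2$. In the first alternative $s_\delta\gamma'=\gamma'$. In the second, $s_\delta\gamma'=\alpha_2\in\Pi_0$. So the decomposition is unique and $z\le1$.

In type $\ty A_2$ we have $\alpha_1^\vee=3\rho$. A cocycle vanishes on $U_{-\alpha_2}$, so it amounts to a $U_{-\alpha_2}$-equivariant cocycle on the plane $N=\{x_{-\alpha_1}(t)x_{-\alpha_1-\alpha_2}(t')\}$. Its component along $\rho$ is a multiple of $tt'$. This function is not $U_{-\alpha_2}$-invariant, so the component vanishes. What remains is a multiple of the equivariant linear isomorphism from $N$ onto the span of $X_{\alpha_1}x_0$ and $X_{\alpha_1+\alpha_2}x_0$. This isomorphism is a cocycle exactly when $N$ fixes those two vectors. Hence $z=1$ if $p=3$, and $z=0$ otherwise.

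\subsection{One facet}
Suppose $\cF(\beta)=\{\rho\}$. Proposition~\ref{prop:crit} gives $e_\beta=\dim Z(K_\rho)-\dim(K_\rho)_\beta$. If $\rho(\beta)\ge2$, this is zero and $\beta$ is not exceptional.

Let $\rho(\beta)=1$. Then $(K_\rho)_\beta$ is a line in Case 4 and zero in the other cases. In Cases 1 and 2 we computed $z$ in every characteristic, and it exceeds its complex value exactly under (E2) or (E4). In type $\ty A_2$ of Case 5 it does so exactly under (E3). In all remaining cases $\beta$ is not exceptional, and either $e_\beta\le0$, or $e_\beta\le1$ and $\beta$ is classical.

\subsection{Several facets}
Suppose $|\cF(\beta)|\ge2$. If $\beta$ is not a root, then $\Theta_\beta=0$ and $D_\beta=Z(\bigcap K_\rho)$. By \eqref{eq:int} the intersection is a trivial module. It is nonzero exactly when all $\rho\in\cF(\beta)$ take the value $1$ on $\beta$ and have the same image in $\Hom(\Xi,k)$. So $e_\beta=1$ under (E2) and $e_\beta=0$ otherwise, in particular over $\C$.

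Let $\beta$ be a nonsimple root. By \eqref{eq:int},
\begin{equation}\label{eq:ZZ}
Z(K_\rho)\cap Z(K_{\rho'})=0\qquad\text{for }\rho\ne\rho'.
\end{equation}
Let $\cF'$ be the set of $\rho\in\cF(\beta)$ with $(K_\rho)_\beta=0$. It omits at most one element. For a datum in $D_\beta$ and $\rho\in\cF'$, write $\xi_\rho=a_\rho X_\beta x_0$ and $c_\rho=c+\partial\xi_\rho$.

Assume that $c_\rho\ne0$ for some datum and some $\rho\in\cF'$. Then $\rho$ is in Case 3. Let $\alpha,\delta$ be as in \eqref{eq:case3}; that equation shows $\cF'=\cF(\beta)$. For $\rho'\ne\rho$ we have $a_{\rho'}\ne a_\rho$ by \eqref{eq:ZZ}. On $U_{-\alpha}$ the cocycle $c_\rho$ vanishes. The cocycle $\partial(X_\beta x_0)$ does not, because $[X_{-\alpha},X_\beta]=\pm X_{\beta-\alpha}$ and $\delta\in\supp(\beta-\alpha)$. Hence $c_{\rho'}\ne0$, so $\rho'$ is also in Case 3 and $\rho'=\delta^\vee$.

Now $\<\delta^\vee,\beta\>=1$, which holds only in row (R1), and $\cF(\beta)=\{\alpha^\vee,\delta^\vee\}$. So $\beta$ is classical and not exceptional. By \eqref{eq:ZZ} a datum is determined by $(a_\rho,a_{\rho'})$, whence $e_\beta\le1$.

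Otherwise all $c_\rho$ with $\rho\in\cF'$ vanish. Then $D_\beta$ is the space of functions $a$ on the clusters for which $a\cdot\partial(X_\beta x_0)$ is constant. By Lemma~\ref{lem:inv}, $e_\beta$ is the number of clusters minus one if $p=2$ and $\beta$ is odd, and is zero otherwise. This gives (E5) and completes the proof of Theorem~\ref{thm:tan}. \qed

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:proof}

\subsection{Special roots}\label{ss:special}
Let $\beta$ be special with support $J$. Put $\rho=\frac12\beta^\vee$, $\lambda=\lambda_\rho$ and $\nu=\lambda-\beta\in\wm$. The module $\nabla_\rho(\lambda)$ is the sum of the weight spaces of $\nabla(\lambda)$ with weights in $\lambda-\N J$. It has rank $3$, $2n+1$ or $7$ in type $\ty A_1$, $\ty B_n$ or $\ty G_2$, and $2\beta$ is a quadric weight.

The projective quadric is a flag variety, hence smooth over $\Z$. So in a suitable basis of weight vectors its equation is $Q=z^2+\sum y_iy_i'$, with $z$ of weight $\nu$.

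We have $\Xi\cap\Z J=\Z\beta$. Thus $\wm$ meets $\lambda-\N J$ in $\{\lambda,\nu\}$, and it meets $2\lambda-\N J$ in $\{2\lambda,\lambda+\nu,2\nu\}$. Consequently every framed family has a unique relation
\begin{equation}\label{eq:Q}
z^2+a_\beta\,zf_\nu+b_\beta\,f_\nu^2+\sum y_iy_i'=0 .
\end{equation}
This defines $a_\beta,b_\beta\in\cO$, of weights $\beta$ and $2\beta$. For the same reason, $h\in H$ fixes $f_\nu$, the $y_i$ and the $y_i'$, and sends $z$ to $z+\chi_\beta(h)f_\nu$. So $\chi_\beta\colon H\to\mathbb G_a$ is a homomorphism, through which $H$ acts on $z^2+a_\beta z+b_\beta$ by translation of the variable.

\subsection{Proof of Theorem~\ref{thm:main}}
Clearly (c) implies (a). If (a) holds, then $Y_R$ is smooth, so $(\fm/\fm^2)\otimes R$ is free. By \eqref{eq:tan} and Theorem~\ref{thm:tan}, every exceptional prime is invertible in $R$. The scheme $\ms$ is smooth and positively graded, hence an affine space. This proves (b).

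Assume (b). Then $(\fm/\fm^2)\otimes R$ is free, for the same reason. Lifting a homogeneous basis gives a surjection from a polynomial ring onto $\cO\otimes R$. It becomes an isomorphism over $\C$, since $Y_\C\simeq H_\C\times\ms$ is an affine space. So it is injective, and $Y_R$ is a graded affine space.

Let $H'$ be the kernel of $(\chi_\beta)_\beta\colon H\to\mathbb G_a^s$. The $\chi_\beta$ are distinct matrix entries, so $H'$ is a coordinate subspace and $H/H'=\mathbb G_a^s$. If $0\ne\theta\in T^0_\beta(k)$, then $\beta$ is special and $x_0\circ\theta$ is a nonzero multiple of $X_\beta x_0$. Hence $\theta(z)\ne0$, that is, $d\chi_\beta(\theta)\ne0$.

By \eqref{eq:tan}, the map from $\Lie H'_R$ to the tangent space of $Y_R$ at the origin is therefore injective over every residue field. So it is split injective. After a linear change of homogeneous coordinates, a coordinate subspace $Y'\subseteq Y_R$ is tangent to a complement. The action map $H'_R\times Y'\to Y_R$ is a graded map of positively graded affine spaces which is bijective on tangent spaces. It is thus an isomorphism, and
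\[\cM\otimes R\simeq[Y'/\mathbb G_a^s],\qquad Y'=Y_R/H'_R .\]

Looking at the complex fiber, we see that $Y'$ has one coordinate $t_\sigma$ for each $\sigma\in\Sigma$ and one coordinate $t_\beta$ for each special $\beta$. The set $\Sigma$ is linearly independent, as $\ms$ has a dense $T$-orbit. It contains the doubles of the special roots by Proposition~\ref{prop:ACF}. By homogeneity, the $d-s$ coordinates $t_\sigma$ for which $\sigma$ is not such a double are $\mathbb G_a^s$-invariant. For special $\beta$, homogeneity also gives
\[a_\beta=u\,t_\beta,\qquad b_\beta=v\,t_{2\beta}+v't_\beta^2,\qquad t_\beta\mapsto t_\beta+u'\chi_\beta,\]
with $u,u',v,v'\in R$. It remains to show that $u$ and $v$ are units.

Translating the variable changes $a_\beta$ by $\pm2\chi_\beta$, so $uu'=\pm2$. If $2\notin R^\times$, then $T^0_\beta\ne0$ in characteristic $2$, so $2$ divides $u'$. In either case $u$ is a unit.

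Over the algebraic closure of any residue field of $R$, the tangent vector dual to $t_{2\beta}$ is a nontrivial deformation of weight $2\beta$. In it, \eqref{eq:Q} reads $Q+v\eps f_\nu^2=0$. Applying the lifting gives $v=-dQ_{x_0}(\bar w)$. This is nonzero, because $\bar w\notin\Theta_\rho$ by Lemma~\ref{lem:adapt} and Proposition~\ref{prop:crit}. So $v$ is a unit.

The invariant $t_\sigma$ and the pairs $(a_\beta,b_\beta)$ are therefore coordinates on $Y'$, which proves (c). The last assertions follow from the description of $\cQ$, since $a_\beta^2-4b_\beta$ has weight $2\beta$. \qed

\subsection{Proof of Corollary~\ref{cor:main}}
Let $X$ be a complex factorial affine spherical variety with weight monoid $\wm$. Then $\ms$ is an affine space by \cite[Proposition 7.21]{ACFb}, or by \cite{PVS2} if $X$ is a module.

We have $\wm=\N E_0\oplus\wm^\times$, where $E_0$ consists of the weights of chosen equations of the $B$-stable prime divisors. The set $\cF$ is dual to $E_0$ and is given by the valuations of these divisors. Luna's description of the colors moved by a simple root \cite{Luna}, recalled in \cite[Section 2]{BVS}, shows:
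\begin{equation}\label{eq:Luna}
\text{each simple coroot $\alpha^\vee$ is a sum of at most two elements of $\cF$; if two, then $2\alpha\in\Xi$.}
\end{equation}

We go through List~\ref{list}. The relations defining $N_\alpha$ follow from those for a basis of $\wm^\times$ and for the elements of $E_0$ lying in slabs. Each of these eliminates one element of a basis of $\Xi$, so $N_\alpha$ is free. This excludes (E1). Cases (E2) and (E3) contradict \eqref{eq:Luna}, since they have a simple coroot with value greater than $2$ on $\beta$.

In (E4), \eqref{eq:Luna} forces $\delta^\vee=2\rho$, $\delta\ne\gamma$ and $2\delta\in\Xi$. But $\gamma^\vee$ is a positive multiple of $\rho$, so $\gamma$ cannot be orthogonal to $\delta$. In (E5), $2\alpha_1\notin\Xi$ because $\alpha_2\in\Pi_0$, and so $\alpha_1^\vee\in\cF$. Then only one element of $E_0$ is not orthogonal to $\beta$, and there is at most one cluster. Hence no prime is exceptional, and Theorem~\ref{thm:main} applies with $R=\Z$.

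Now let $X=W$ be a module with $n$ irreducible summands. By \cite{PVS2}, $\Sigma$ is the basis of its root monoid. So $\Xi/\Z\Sigma$ is generated by the $n$ highest weights of $W^*$. It has rank $n$ by \cite[Lemma 2.7]{PVS1}, hence it is torsion free. A special root would give an element of order $2$ in it. Therefore $s=0$. \qed

\section*{APPENDIX: Good filtrations in odd characteristic}

\begin{thmA}
Let $\wm$ be the weight monoid of a complex factorial affine spherical variety, and let $k$ be algebraically closed of characteristic $p>2$. If $p=3$, assume that $\Pi_0$ contains the long simple root of every factor of type $\ty G_2$. Then the coordinate ring of every affine spherical $G_k$-variety with weight monoid $\wm$ has a good filtration. Consequently there are exactly $2^d$ such varieties up to isomorphism.
\end{thmA}

The assumption at $p=3$ holds for spherical modules: in Knop's list \cite[Section 3]{PVS2}, the group $\ty G_2$ occurs only through $\omega_1$. The theorem fails for $p=2$. For $\mathrm{GL}(2)$, the algebra $k[x^2,y^2,\Delta]$, with $\Delta$ of weight $\det^2$, has the weight monoid of the module of binary quadratic forms but has no good filtration. The last step of the proof is a familiar depth argument; compare \cite{Kol}.

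\begin{proof}
Let $A$ be the coordinate ring, filtered by the height of weights. By Grosshans \cite{Gro}, $\gr A$ is a $G$-subalgebra of $A_0$ containing $A_0^U$, and $A_0$ is finite over it. Let $Z\subseteq\Spec\gr A$ be the support of $N=A_0/\gr A$. We first show that $Z$ has codimension at least $3$.

The algebra $\gr A$ contains the simple submodules $L(\lambda)\subseteq\nabla(\lambda)$ for $\lambda\in E_0$, and the $f_\mu$ for $\mu\in\wm^\times$. Let $\psi$ be the morphism on $X_0$ defined by these functions. The orbits of $X_0$ are those of the points $x_F$, where $F$ is a face and $x_F$ equals $x_0$ in degrees $\mu\in F$ and zero elsewhere. The points $\psi(x_F)$ lie in different orbits and have the same stabilizers in $G(k)$ as the $x_F$. So $\psi$ is injective on points. A finite injective unramified map is a closed immersion, so it suffices to prove that $d\psi$ is injective at $x_F$ when the orbit has codimension at most $2$.

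By \eqref{eq:loc}, the normal space to the orbit is the sum of the $\nabla_F(\lambda)^*$ for $\lambda\in E_0\setminus F$. In codimension at most $2$, either these modules are lines, or there is just one and its flag variety is $\mathbb P^1$. In the latter case its highest weight for $\mathrm{SL}(2)$ is $1$ or $2$, by \eqref{eq:Luna}. So the modules are simple, and they inject into the $L(\lambda)^*$.

Along the orbit, the kernel of $d\psi$ is $B^-$-stable and has no vector of weight zero. Suppose it contains $X_\gamma x_F$ for a positive root $\gamma\notin\N\Pi_F$. Subtracting simple roots one at a time, we can descend through roots from $\gamma$ to a simple root $\alpha\notin\Pi_F$. Our hypotheses on $p$ make the structure constants along the way nonzero. So the kernel contains $X_\alpha x_F$, and hence the restriction of $\alpha^\vee$ to $F$. This is impossible, as $\alpha^\vee$ takes the value $1$ or $2$ on $F$. The bound on the codimension follows.

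The multicone $X_0$ is Cohen--Macaulay \cite{KR}, so $H^i_Z(A_0)=0$ for $i\le2$. Thus $H^1_Z(\gr A)=N$ and $H^2_Z(\gr A)=0$. The Rees algebra $\mathcal R$ of the filtration is finitely generated. It is normal, because $\mathcal R[t^{-1}]=A[t^{\pm1}]$ is normal and $\mathcal R/t\mathcal R=\gr A$ is a domain. So $H^1_Z(\mathcal R)=0$, and we have an exact sequence
\[0\to N\to H^2_Z(\mathcal R)\xrightarrow{\ t\ }H^2_Z(\mathcal R)\to0 .\]

By Grothendieck's finiteness theorem \cite[VIII.2.3]{SGA2}, $H^2_Z(\mathcal R)$ is finitely generated provided that $\operatorname{depth}\mathcal R_{\mathfrak p}+\operatorname{ht}(\mathfrak q/\mathfrak p)\ge3$ for all primes $\mathfrak p\subset\mathfrak q$ with $\mathfrak p\notin Z$ and $\mathfrak q\in Z$. This holds by normality and the bound on the codimension. A surjective endomorphism of a finitely generated module is injective, so $N=0$. Hence $\gr A=A_0$, and $A$ has a good filtration.

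By Corollary~\ref{cor:main}, the isomorphism classes are the $T$-orbits on $\A^d_k$. There are $2^d$ of them, since $\Sigma$ is linearly independent.
\end{proof}

\begin{thebibliography}{ACF18b}

\bibitem[AB05]{AB} V.~Alexeev and M.~Brion, \emph{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. \textbf{14} (2005), 83--117.

\bibitem[Alt94]{Alt} K.~Altmann, \emph{Computation of the vector space $T^1$ for affine toric varieties}, J. Pure Appl. Algebra \textbf{95} (1994), 239--259.

\bibitem[ACF18a]{ACFa} R.~Avdeev and S.~Cupit-Foutou, \emph{New and old results on spherical varieties via moduli theory}, Adv. Math. \textbf{328} (2018), 1299--1352; arXiv:1508.00268.

\bibitem[ACF18b]{ACFb} R.~Avdeev and S.~Cupit-Foutou, \emph{On the irreducible components of moduli schemes for affine spherical varieties}, Transform. Groups \textbf{23} (2018), 299--327; arXiv:1406.1713.

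\bibitem[BVS16]{BVS} P.~Bravi and B.~Van Steirteghem, \emph{The moduli scheme of affine spherical varieties with a free weight monoid}, Int. Math. Res. Not. (2016), 4544--4587; arXiv:1406.6041.

\bibitem[Gro92]{Gro} F.~D. Grosshans, \emph{Contractions of the actions of reductive algebraic groups in arbitrary characteristic}, Invent. Math. \textbf{107} (1992), 127--133.

\bibitem[Jan07]{Jan} S.~Jansou, \emph{D\'eformations des c\^ones de vecteurs primitifs}, Math. Ann. \textbf{338} (2007), 627--667.

\bibitem[Jan03]{J} J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., Amer. Math. Soc., 2003.

\bibitem[KR87]{KR} G.~R. Kempf and A.~Ramanathan, \emph{Multi-cones over Schubert varieties}, Invent. Math. \textbf{87} (1987), 353--363.

\bibitem[Kol95]{Kol} J.~Koll\'ar, \emph{Flatness criteria}, J. Algebra \textbf{175} (1995), 715--727.

\bibitem[Lun01]{Luna} D.~Luna, \emph{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{94} (2001), 161--226.

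\bibitem[PVS12]{PVS1} S.~A. Papadakis and B.~Van Steirteghem, \emph{Equivariant degenerations of spherical modules for groups of type $\mathsf A$}, Ann. Inst. Fourier \textbf{62} (2012), 1765--1809.

\bibitem[PVS16]{PVS2} S.~A. Papadakis and B.~Van Steirteghem, \emph{Equivariant degenerations of spherical modules: part II}, Algebr. Represent. Theory \textbf{19} (2016), 1135--1171; arXiv:1505.07446.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\end{thebibliography}
\end{document}
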